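\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\oO{{\mathcal O}}
\def\GL{{\rm GL}}

\begin{document}
\title{A Tchebotarev Theorem for GL$(n)$ by Twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\begin{small}
Ramakrishnan proved that, if a number field $K$ is reached from a subfield $F$ by a tower of Galois extensions, then two isobaric automorphic representations of $\GL_n(\A_K)$ which agree at almost all primes of degree one over $F$ are isomorphic. We deduce this in about a page from the 1981 classification theorem of Jacquet and Shalika, by twisting with Dirichlet characters. Base change, descent, Galois cohomology and the Luo--Rudnick--Sarnak bound are not needed. Neither is the hypothesis on $K/F$: the result holds for every finite extension.
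\end{small}

\section{Introduction}

Fix a number field $K$, and write $\A_K$ for its adeles. The {\it degree} of a finite place $v$ of $K$ above the rational prime $p$ is the integer $f$ for which $Nv=p^f$, and ``almost all'' means all but finitely many. Our result is this:

\medskip

\noindent{\bf Theorem A} \, {\it Let $K$ be any number field, $n\geq 1$, and $\pi,\pi'$ isobaric automorphic representations of $\GL_n(\A_K)$. If $\pi_v\simeq\pi'_v$ for almost all places $v$ of degree one, then $\pi\simeq\pi'$.}

\medskip

No unitarity is assumed. A place of degree one has degree one over every subfield of $K$, so we get at once:

\medskip

\noindent{\bf Corollary B} \, {\it Let $K/F$ be any finite extension of number fields. Two isobaric automorphic representations of $\GL_n(\A_K)$ are isomorphic if their components are isomorphic at almost all primes of degree one over $F$.}

\medskip

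When $K/F$ is a tower of Galois extensions, Corollary B is the main theorem of Ramakrishnan's paper \cite{Ra3}. Theorem A also removes the hypothesis of semi-temperedness from Theorem C(a) there. The model for these statements is the corresponding fact about semisimple Galois representations, which comes from the Tchebotarev density theorem.

The classical theorem of Jacquet and Shalika \cite{JS} allows one to ignore a {\it finite} set of places. For cusp forms on $\GL(2)$ one may ignore a set of density less than $1/8$ (\cite{Ra1}). For general $n$, Rajan \cite{Rj} used the bound of Luo, Rudnick and Sarnak \cite{LRS} to dispense with the places of degree greater than $(n^2+1)/2$. This left the places of small degree $\geq 2$. Ramakrishnan's method, in \cite{Ra2} for cyclic extensions of prime degree and then in \cite{Ra3}, is to raise their degree by solvable base change (\cite{AC}), apply the analytic argument over the larger field, and descend. In \cite{Ra3} the auxiliary fields are built with Tate duality and the Grunwald--Wang theorem. Another route, \cite[Theorem C(a)]{Ra3}, requires a bound towards the Ramanujan conjecture with exponent below $1/4$. (There are very recent preprints on that conjecture, such as \cite{X}; we have not examined them and make no use of them.)

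The proof below stays over $K$ and contains no estimates. Its one deep input is the theorem of \cite{JS}, with a finite exceptional set, which \cite{Ra3} uses as well. The idea is to enlarge the rank instead of the field. For an idele class character $\chi$ of $K$, consider on $\GL(2n)$ the pair
$$
\Pi\,=\,\pi\boxplus(\pi'\otimes\chi),\qquad \Pi'\,=\,\pi'\boxplus(\pi\otimes\chi).\leqno(\ast)
$$
These agree wherever $\pi$ and $\pi'$ do, and {\it also wherever $\chi$ is trivial}. On the other hand, if $\chi$ ramifies at a new place, then $\pi$ can be read off from $\Pi$, and $\pi'$ from $\Pi'$.

To see how this works, let $K$ be a quadratic field. Take a large prime $\ell$, and let $\chi$ be given by the Legendre symbol $v\mapsto\left(\frac{Nv}{\ell}\right)$. At almost all split places, $\pi$ and $\pi'$ agree by hypothesis. At an inert place $v\nmid\ell$, the norm is a square and $\chi$ is trivial. So $\Pi\simeq\Pi'$ by \cite{JS}. Keeping on each side the cuspidal summands which are unramified above $\ell$, we find $\pi\simeq\pi'$. For a general field we take the same step once for each degree $j=2,\dots,[K:\Q]$, using a character of order $j$.

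Several ingredients have precedents. Sums of twists are the standard tool for finding the fibres of cyclic base change (\cite[Ch.~3]{AC}, \cite{Ra3}). Ruling out a twist by making it ramify at a new prime is a device from the descent in \cite[\S6]{Ra2}. Lemma 3.1(a) below is close to the observation, in \cite[Lemma 5.8 and \S7]{Ra2}, that inert primes split in an auxiliary compositum. The triviality of characters of order $j$ on $j$-th powers also underlies Heath-Brown's square sieve \cite{HB} and the power sieve in Jiang's proof of Hypothesis H \cite{Ji}. What we believe to be new is the use of the pair $(\ast)$ to absorb the missing places, one degree at a time.

\section{The reduction to one degree at a time}

Cuspidal representations are taken to be irreducible, but not necessarily unitary. To cuspidal automorphic representations $\sigma_i$ of $\GL_{n_i}(\A_K)$, $1\leq i\leq r$, Langlands \cite{La} attaches an automorphic representation $\pi=\sigma_1\boxplus\dots\boxplus\sigma_r$ of $\GL_n(\A_K)$, $n=\sum n_i$, whose class does not depend on the order of the $\sigma_i$. These are the {\it isobaric} representations, and we call the $\sigma_i$ the {\it summands} of $\pi$. The sum $\pi\boxplus\pi'$ is formed by joining the two lists of summands. For an idele class character $\chi$, the twist $\pi\otimes\chi$ is the isobaric sum of the cuspidal representations $\sigma_i\otimes(\chi\circ\det)$.

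An irreducible admissible representation of $\GL_n(K_v)$ is {\it unramified} if it has a non-zero vector fixed by $\GL_n(\oO_v)$. Almost every $\pi_v$ is unramified, and is then determined by its Satake parameter $A_v(\pi)$, a multiset of $n$ non-zero complex numbers. Write $\sqcup$ for union with multiplicities and $\varpi_v$ for a uniformizer at $v$. For almost all $v$,
$$
A_v(\pi\boxplus\pi')\,=\,A_v(\pi)\sqcup A_v(\pi'),\qquad A_v(\pi\otimes\chi)\,=\,\chi_v(\varpi_v)\,A_v(\pi).\leqno(\ast\ast)
$$

\medskip

\noindent{\bf Theorem 2.1} (Jacquet--Shalika \cite[Theorem 4.4]{JS}) \, {\it Let $\sigma_1,\dots,\sigma_r$ and $\tau_1,\dots,\tau_s$ be cuspidal automorphic representations of general linear groups over $K$ such that
$$
A_v(\sigma_1)\sqcup\dots\sqcup A_v(\sigma_r)\,=\,A_v(\tau_1)\sqcup\dots\sqcup A_v(\tau_s)
$$
for almost all $v$. Then $r=s$ and, after reordering, $\sigma_i\simeq\tau_i$ for every $i$.}

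\medskip

In particular, an isobaric representation determines its summands, with multiplicities, and is determined by almost all of its local components. Say that $\pi$ and $\pi'$ {\it agree} at $v$ if $\pi_v\simeq\pi'_v$.

\medskip

\noindent{\bf Proposition 2.2} \, {\it Let $n\geq1$ and $j\geq 2$. Let $\pi,\pi'$ be non-isomorphic isobaric representations of $\GL_n(\A_K)$ which agree at almost all places of degree $<j$. Then there are non-isomorphic isobaric representations $\Pi,\Pi'$ of $\GL_{2n}(\A_K)$ which agree at almost all places of degree $\leq j$.}

\medskip

\noindent{\bf Claim 2.3} \, {\it Theorem A follows from Proposition 2.2.}

\medskip

{\it Proof}. \, Put $d=[K:\Q]$. Starting from a counterexample to Theorem A, apply the Proposition successively for $j=2,\dots,d$. The outcome is a pair of non-isomorphic isobaric representations of $\GL_{2^{d-1}n}(\A_K)$ which agree at almost all places of degree $\leq d$. Every finite place of $K$ has degree $\leq d$, so this contradicts Theorem 2.1. \hfill$\square$

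\section{An auxiliary character and its twists}

\noindent{\bf Lemma 3.1} \, {\it Let $j\geq2$, and let $S$ be a finite set of finite places of $K$. There is an idele class character $\chi$ of $K$ such that
\begin{enumerate}
\item[(a)] $\chi_v=1$ for almost all $v$ of degree $j$;
\item[(b)] $\chi_w$ is ramified for some finite place $w\notin S$.
\end{enumerate}}

{\it Proof}. \, There are infinitely many primes $\ell\equiv1\pmod j$. Choose one which is unramified in $K$ and lies below no place of $S$. The cyclic group $(\Z/\ell)^\times$ has a character of order $j$, which we regard as an idele class character $\psi$ of $\Q$. Thus $\psi^j=1$, $\psi_p$ is trivial on $\Z_p^\times$ for every prime $p\neq\ell$, and $\psi_\ell$ is non-trivial on $\Z_\ell^\times$. Put $\chi=\psi\circ N_{K/\Q}$, so that $\chi_v=\psi_p\circ N_{K_v/\Q_p}$ for $v\mid p$.

If $v$ has degree $j$ and lies above $p\neq\ell$, the norms from $K_v^\times$ lie in $p^{j\Z}\,\Z_p^\times$, on which $\psi_p$ is trivial. This gives (a). If $w\mid\ell$, then $K_w/\Q_\ell$ is unramified, so the norm maps $\oO_w^\times$ onto $\Z_\ell^\times$ (\cite[Ch.~V, \S2]{Se}). This gives (b). \hfill$\square$

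\medskip

The next fact is standard; we recall its proof.

\medskip

\noindent{\bf Lemma 3.2} \, {\it If $\rho$ is an irreducible unramified representation of $\GL_m(K_w)$ and $\mu$ is a ramified character of $K_w^\times$, then $\rho\otimes(\mu\circ\det)$ is ramified.}

\medskip

{\it Proof}. \, The representation $\rho$ is a subquotient of a representation $I$ induced from an unramified character of the upper triangular subgroup $B$ (\cite{Ca}). Put $U=\GL_m(\oO_w)$, and suppose the twist has a non-zero $U$-fixed vector. As $U$ is compact, $I$ then contains a function $f\neq0$ with $f(gu)=\mu(\det u)^{-1}f(g)$ for all $u\in U$. Since $\GL_m(K_w)=BU$, we have $f(1)\neq0$. For $a\in\oO_w^\times$, the matrix $t={\rm diag}(a,1,\dots,1)$ lies in $B\cap U$, and the left and right transformation laws give $f(1)=f(t)=\mu(a)^{-1}f(1)$. So $\mu$ is unramified, a contradiction. \hfill$\square$

\section{Proof of the main result}

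By Claim 2.3, only Proposition 2.2 remains to be proved. Let $j,\pi,\pi'$ be as in its statement, and let $S$ be the finite set of finite places at which some summand of $\pi$ or of $\pi'$ is ramified. Take $\chi$ and $w$ from Lemma 3.1, and put
$$
\Pi\,=\,\pi\boxplus(\pi'\otimes\chi),\qquad \Pi'\,=\,\pi'\boxplus(\pi\otimes\chi).
$$

By $(\ast\ast)$, for almost all $v$ the components $\Pi_v,\Pi'_v$ are unramified, with
$$
A_v(\Pi)=A_v(\pi)\sqcup\chi_v(\varpi_v)A_v(\pi'),\qquad
A_v(\Pi')=A_v(\pi')\sqcup\chi_v(\varpi_v)A_v(\pi).
$$
For almost all $v$ of degree $<j$ we have $A_v(\pi)=A_v(\pi')$, and for almost all $v$ of degree $j$ we have $\chi_v(\varpi_v)=1$. In both cases $A_v(\Pi)=A_v(\Pi')$. So $\Pi$ and $\Pi'$ agree at almost all places of degree $\leq j$.

Since $w\notin S$, every summand of $\pi$ or $\pi'$ is unramified at $w$. By Lemma 3.2, every summand of $\pi\otimes\chi$ or $\pi'\otimes\chi$ is ramified at $w$. Hence the summands of $\Pi$ which are unramified at $w$ are exactly the summands of $\pi$, with their multiplicities, and likewise for $\Pi'$ and $\pi'$. If $\Pi$ and $\Pi'$ were isomorphic, they would have the same summands by Theorem 2.1, and therefore so would $\pi$ and $\pi'$. As $\pi\not\simeq\pi'$, we conclude that $\Pi\not\simeq\Pi'$.

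This proves Proposition 2.2, and with it Theorem A and Corollary B. \hfill$\square$

\end{document}
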